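\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of the zero-one criterion for\\ dual characters of flagged Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Lin and Peng proved a conjecture of M\'esz\'aros, St.~Dizier and Tanjaya: the dual character of the flagged Weyl module of a multiplicity-free diagram has all coefficients $0$ or $1$. We give a short, self-contained proof. If at least two columns allow a box to move from row $k+1$ to row $k$, then every such move multiplies the corresponding minor by one and the same factor. Between two generators of equal weight these factors cancel.
\end{abstract}

\section{Introduction}

\subsection*{The theorem}

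A \emph{diagram} is a list $D=(D_1,\dots,D_m)$ of subsets of $[n]=\{1,\dots,n\}$, called \emph{columns}. Rows are numbered from the top. Row $i$ is a \emph{box} of a column $S$ if $i\in S$, and a \emph{gap} of $S$ otherwise. ``Two columns'' always means columns with different indices; they may be equal as sets.

For $R=\{r_1<\dots<r_p\}$ and $S=\{s_1<\dots<s_p\}$, write $R\le S$ if $r_i\le s_i$ for all $i$. For diagrams, write $C\le D$ if $C_j\le D_j$ for all $j$. Let $Y=(y_{ij})$ be the $n\times n$ upper triangular matrix whose entries $y_{ij}$, $i\le j$, are indeterminates. Let $\Delta(R,S)$ be its minor with row set $R$ and column set $S$, where $\Delta(\emptyset,\emptyset)=1$. For $C\le D$ put
\[
f_C=\prod_{j}\Delta(C_j,D_j),\qquad x^C=\prod_j\prod_{i\in C_j}x_i .
\]
The \emph{flagged Weyl module} of $D$ is the complex span of the $f_C$. Its \emph{dual character} is
\[
\chi_D(x)=\sum_{\alpha}\dim\operatorname{span}_{\mathbb C}\{f_C: C\le D,\ x^C=x^\alpha\}\cdot x^\alpha .
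\]
The diagram $D$ is \emph{multiplicity-free} if no two of its columns, taken in either order and restricted to a set of three or four rows, form one of the following configurations. Here $1$ is a box, $0$ is a gap, and $*$ is either.
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\begin{bmatrix}0&0\\1&0\\{*}&1\end{bmatrix}&
\begin{bmatrix}0&1\\0&0\\1&1\\1&{*}\end{bmatrix}&
\begin{bmatrix}0&0\\0&0\\1&1\\1&{*}\end{bmatrix}&
\begin{bmatrix}0&1\\1&0\\1&1\end{bmatrix}&
\begin{bmatrix}0&1\\1&0\\1&0\\0&1\end{bmatrix}&
\begin{bmatrix}1&0\\0&1\\1&0\\0&1\end{bmatrix}\\
\noalign{\smallskip}
\text{(A)}&\text{(B)}&\text{(C)}&\text{(D)}&\text{(E)}&\text{(F)}
\end{array}
\]
These are the multiplicitous configurations of \cite{MST}, labelled as in \cite{GLP}.\footnote{In \cite{GLP}, (A) and (D) are drawn with a fourth row of two stars. That row imposes no condition: the proofs there use (A) and (D) as three-row configurations, and the grid may be enlarged. This reading is necessary, since for $n=3$ and $D=(\{2\},\{3\},\emptyset)$ the coefficient of $x_1x_2$ in $\chi_D$ is $2$.}

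\begin{theorem}[Guo--Lin--Peng]
Let $D$ be multiplicity-free. If $C,C'\le D$ and $x^C=x^{C'}$, then $f_C=f_{C'}$. In particular, every coefficient of $\chi_D$ is $0$ or $1$.
\end{theorem}

\subsection*{Previous work}

Schubert and key polynomials are special cases of $\chi_D$. Fink, M\'esz\'aros and St.~Dizier \cite{FMS} classified the zero-one Schubert polynomials, and Hodges and Yong \cite{HY} classified the zero-one key polynomials. M\'esz\'aros, St.~Dizier and Tanjaya showed that $\chi_D$ can be zero-one only if $D$ is multiplicity-free, and conjectured the converse \cite[Proposition~3.11, Conjecture~3.9]{MST}.

Guo, Lin and Peng proved the conjecture \cite[Theorem~1.1]{GLP}. To my knowledge, theirs is the only earlier proof. They sort the columns, group them into regions, classify columns and regions into three types each, and prove four structural lemmas. They then obtain $f_C=f_{C'}$ from a bijection between flagged fillings, built by an iterative algorithm that exchanges columns, shuffles entries and merges regions. More recent work treats the unflagged analogue \cite{LZZ} and factorizations of $\chi_D$ \cite{HMS}, and refers to \cite{GLP} for this theorem.

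\subsection*{What is new}

The contribution of this paper is the proof in Section~2. Its key step is Lemma~\ref{lem:ratio}, which says that certain ratios of minors depend only on a row index. This needs just one combinatorial fact, about two columns near one row (Lemma~\ref{lem:shape}), and the theorem follows by telescoping. The proof uses no ordering of the columns, no global description of $D$, no fillings and no bijection. It relies on no outside result beyond the formula for a block triangular determinant.

The idea of aiming for the exact equality $f_C=f_{C'}$ comes from \cite{GLP}. Our condition that a column ``straddles $k$'' says that $k$ and $k+1$ both lie in its \emph{movable interval}, in the sense of Dou, Fan and Liu \cite{DFL}. For completeness, the appendix verifies the known converse. It is not used in the proof.

\section{The proof}

Put $h_k(R)=|R\cap[k]|$. For sets of equal size, $R\le S$ if and only if $h_k(R)\ge h_k(S)$ for all $k$. We use two facts about minors with $R\le S$. First, $\Delta(R,S)\ne0$, because it contains the monomial $\prod_i y_{r_is_i}$ with coefficient $1$. Second, if $h_\ell(R)=h_\ell(S)$, then the submatrix is block triangular, so we can \emph{split at $\ell$}:
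\begin{equation}\label{eq:split}
\Delta(R,S)=\Delta\bigl(R\cap[\ell],\,S\cap[\ell]\bigr)\;\Delta\bigl(R\setminus[\ell],\,S\setminus[\ell]\bigr).
\end{equation}

Say that a column $S$ \emph{straddles} $k$ if it has a gap $\le k$ and a box $>k$. If it does not, then $[k]\subseteq S$ or $S\subseteq[k]$, and every $R\le S$ satisfies the same inclusion. Hence
\begin{equation}\label{eq:rigid}
\text{if $S$ does not straddle $k$, then $h_k(R)=h_k(S)$ for all $R\le S$.}
\end{equation}

From now on $D$ is multiplicity-free. Call $k$ \emph{shared} if at least two columns of $D$ straddle it.

\subsection*{Two columns}

Given two columns $S,T$ of $D$, call a row \emph{empty} if it lies in neither, \emph{full} if it lies in both, and \emph{mixed} otherwise. An \emph{opposite pair} consists of a row in $S\setminus T$ and a row in $T\setminus S$, in either order. The hypothesis on $D$ forbids the following sequences, read downwards in rows that need not be adjacent.
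\begin{center}
\begin{tabular}{lll}
(P1)& empty row, opposite pair & (A) with $*=0$\\
    & opposite pair, full row & (D)\\
    & opposite pair, opposite pair & (E), (F)\\[3pt]
(P2)& empty row, mixed row, full row & (A) with $*=1$\\[3pt]
(P3)& gap of $S$, empty row, full row, box of $S$\qquad{} & (B), (C)
\end{tabular}
\end{center}

\begin{lemma}\label{lem:shape}
If two columns $S,T$ straddle $k$, then there are $a\le k<b$ such that row $a$ is empty, the rows $i$ with $a<i\le k$ are full, the rows $i$ with $k<i<b$ are empty, and row $b$ is full.
\end{lemma}

\begin{proof}
The rows $\le k$ include a gap of each column, so they include an empty row or an opposite pair. The rows $>k$ include a box of each column, so they include a full row or an opposite pair. Three of the four combinations are excluded by (P1). Thus there is an empty row $\le k$ and a full row $>k$. Let $a$ be the last empty row $\le k$, and let $b$ be the first full row $>k$. By (P2), no row between $a$ and $b$ is mixed, and the claim follows.
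\end{proof}

In Lemma~\ref{lem:shape}, $a$ is the last gap $\le k$ and $b$ is the first box $>k$, both for $S$ and for $T$. So for a shared $k$, the numbers $a$ and $b$ are the same for all columns that straddle $k$. We may therefore define
\[
U_k=\bigl([k]\setminus\{a\}\bigr)\cup\{b\},
\qquad
\tau_k=\frac{\Delta\bigl([k],\,U_k\bigr)}{\Delta\bigl([k-1]\cup\{k+1\},\,U_k\bigr)} .
\]
Both row sets are $\le U_k$, so $\tau_k$ is a nonzero rational function. It depends only on $D$ and $k$.

\subsection*{One move}

\begin{lemma}\label{lem:ratio}
Let $k$ be shared, and let $S$ be a column that straddles $k$. Let $R\le S$ contain $k+1$ but not $k$, and let $R^+$ be obtained from $R$ by replacing $k+1$ with $k$. Then
\[
\Delta(R^+,S)=\tau_k\,\Delta(R,S).
\]
\end{lemma}

\begin{proof}
Choose a second column $T$ that straddles $k$, and apply Lemma~\ref{lem:shape}.

\smallskip
\emph{Case 1: $S$ has no gap before $a$.} Then $S\cap[b]=U_k$. Since $h_k(R)\ge h_k(S)=k-1$ and $k\notin R$, the set $R$ contains $[k-1]\cup\{k+1\}$. It has no other element $\le b$. This is clear if $b=k+1$. If $b>k+1$, then rows $a,\,k+1,\,b$ are a gap of $S$, an empty row and a full row. By (P3), $S$ then has no box after $b$, so $|R|=|S|=k$. In either event,
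\[
R\cap[b]=[k-1]\cup\{k+1\},\qquad R^+\cap[b]=[k].
\]
Split $\Delta(R^+,S)$ and $\Delta(R,S)$ at $b$. The first factors are the numerator and denominator of $\tau_k$, and the second factors are equal.

\smallskip
\emph{Case 2: $S$ has a gap before $a$.} By (P3), no full row after $a$ is followed by a box of $S$. Hence $b$ is the last box of $S$. Also $a=k$, since otherwise row $k$ would be full and followed by $b$. So $b$ is the only element of $S$ that is $\ge k$. As $R\le S$, it follows that $k+1$ is the only element of $R$ that is $\ge k$. Splitting at $k-1$ gives
\[
\Delta(R^+,S)/\Delta(R,S)=y_{k,b}/y_{k+1,b}.
\]
Since $U_k=[k-1]\cup\{b\}$, splitting at $k-1$ also gives $\tau_k=y_{k,b}/y_{k+1,b}$.
\end{proof}

\subsection*{Telescoping}

\begin{proof}[Proof of the theorem]
Let $S$ be a column of $D$, and suppose that $R,R'\le S$ satisfy $h_k(R)=h_k(R')$ for every $k$ that is not shared. We claim that
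\begin{equation}\label{eq:tele}
\frac{\Delta(R,S)}{\Delta(R',S)}=\prod_{k\text{ shared}}\tau_k^{\,h_k(R)-h_k(R')} .
\end{equation}
We use induction on $\sum_k|h_k(R)-h_k(R')|$, the case $R=R'$ being trivial. List both sets in increasing order, and let $i$ be the first index with $r_i\ne r'_i$. By symmetry we may assume $r_i>r'_i$. Put $k=r_i-1$. Then $k+1\in R$, $k\notin R$, and $h_k(R)=i-1<h_k(R')$. So $k$ is shared, and $S$ straddles $k$ by \eqref{eq:rigid}. Passing from $R$ to $R^+$ raises $h_k$ by one and changes no other $h_\ell$. By Lemma~\ref{lem:ratio}, it multiplies both sides of \eqref{eq:tele} by $\tau_k$. The induction hypothesis applies to $R^+,R'\le S$, and this proves \eqref{eq:tele}.

Now let $C,C'\le D$ with $x^C=x^{C'}$, and put $d_{jk}=h_k(C_j)-h_k(C'_j)$. Comparing total degrees in $x_1,\dots,x_k$ gives
\[
\sum_j d_{jk}=0\qquad\text{for every }k.
\]
If $k$ is not shared, then by \eqref{eq:rigid} at most one term of this sum can be nonzero, so all terms vanish. Hence \eqref{eq:tele} applies to $C_j,C'_j\le D_j$ for every $j$, and
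\[
\frac{f_C}{f_{C'}}=\prod_{k\text{ shared}}\tau_k^{\,\sum_j d_{jk}}=1. \qedhere
\]
\end{proof}

\begin{remark}
The same proof recovers the finer statement \cite[Theorem~4.1]{GLP}, that there is a sign- and weight-preserving bijection between the flagged fillings for $C$ and those for $C'$. These fillings index the nonzero terms, before cancellation, in the full expansions of $f_C$ and $f_{C'}$. The sign and weight of a filling are the sign and monomial of its term. We used only the nonvanishing of $\Delta(R,S)$ and \eqref{eq:split}, and both hold for permanents. So the products of permanents for $C$ and $C'$ also agree. Adding and subtracting the two identities shows that $C$ and $C'$ have equally many fillings of each sign and weight.
\end{remark}

\section*{Appendix: the converse}

We check that $\chi_D$ is not zero-one if $D$ contains one of (A)--(F). This is \cite[Proposition~3.11]{MST}, and as in that paper we reduce to the configurations themselves.

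Suppose that two columns of $D$ form a configuration on the row set $I$. Specialize $y_{ii}=1$ for all $i$, and $y_{ij}=0$ for $i<j$ unless both $i$ and $j$ lie in $I$. If $|R|=|S|$ and $R\setminus I=S\setminus I$, then after this specialization $\Delta(R,S)=\pm\Delta(R\cap I,S\cap I)$ and $\Delta(S,S)=1$.

Relabel the elements of $I$ as $1,2,\dots$ in increasing order. Form $C$ and $C'$ by changing $D$ only in these rows of the two columns, as in the table. We write $13$ for $\{1,3\}$, and so on, and $Z$ is a subset of $\{1,4\}$. The last two entries of each line are the specializations of $f_C$ and $f_{C'}$, up to sign.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ccc|cc}
 & D & C & C' & f_C & f_{C'}\\ \hline
\text{(A)},\ {*}=0 & (2,3) & (1,2) & (2,1) & y_{12}y_{23} & y_{13}\\
\text{(A)},\ {*}=1 & (23,3) & (13,2) & (23,1) & y_{12}y_{23} & y_{13}\\
\text{(B), (C)} & (34,3\cup Z) & (13,2\cup Z) & (12,3\cup Z) & (y_{13}y_{34}-y_{14})y_{23} & y_{13}y_{24}-y_{14}y_{23}\\
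\text{(D)} & (23,13) & (13,12) & (12,13) & y_{12}y_{23} & y_{12}y_{23}-y_{13}\\
\text{(E)} & (23,14) & (13,12) & (12,13) & y_{12}y_{24} & (y_{12}y_{23}-y_{13})y_{34}\\
\text{(F)} & (13,24) & (13,12) & (12,13) & y_{12}y_{24}-y_{14} & y_{12}y_{23}y_{34}
\end{array}
\]
In each line $C,C'\le D$ and $x^C=x^{C'}$, and the two specializations are linearly independent. So $f_C$ and $f_{C'}$ are linearly independent, and the coefficient of $x^C$ in $\chi_D$ is at least $2$. Together with the theorem, this shows that $\chi_D$ is zero-one if and only if $D$ is multiplicity-free.

\begin{thebibliography}{9}

\bibitem{DFL} J.~Dou, N.~J.~Y.~Fan and K.~Liu, \emph{Lattice-free Schubitopes}, arXiv:2605.10016 (2026).

\bibitem{FMS} A.~Fink, K.~M\'esz\'aros and A.~St.~Dizier, \emph{Zero-one Schubert polynomials}, Math. Z. \textbf{297} (2021), 1023--1042.

\bibitem{GLP} P.~L.~Guo, Z.~Lin and S.~C.~Y.~Peng, \emph{Zero-one dual characters of flagged Weyl modules}, arXiv:2411.10933 (2024).

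\bibitem{HMS} X.~Han, S.~Ma and S.~C.~C.~Sun, \emph{Factorizations by column blocks and Schubert polynomials as products of key polynomials}, arXiv:2610.36993 (2026).

\bibitem{HY} R.~Hodges and A.~Yong, \emph{Multiplicity-free key polynomials}, Ann. Comb. \textbf{27} (2023); arXiv:2007.09229.

\bibitem{LZZ} Z.~Lin, C.~X.~T.~Zhang and Z.-X.~Zhang, \emph{Lower and upper bounds of Schur characters}, arXiv:2609.02050 (2026).

\bibitem{MST} K.~M\'esz\'aros, A.~St.~Dizier and A.~Tanjaya, \emph{Principal specialization of dual characters of flagged Weyl modules}, Electron. J. Combin. \textbf{28}(4) (2021), Paper P4.17.

\end{thebibliography}

\end{document}
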